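\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\gamma}
\newcommand{\lam}{\lambda}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\GE}{N(\Gamma)}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dive}{div}

\begin{document}

\begin{center}
{\LARGE\bf An elementary proof of the heat kernel asymptotics\\[4pt]
at the sub-Riemannian cut locus}
\vskip 0.5cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Barilari, Boscain and Neel determined how the small time behavior of a
sub-Riemannian heat kernel $p_t(x,y)$ depends on the conjugacy of $x$ and $y$,
when all minimizers from $x$ to $y$ are strongly normal. Their proof rests on
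the theorems of Ben Arous and L\'eandre, which come from the Malliavin calculus
and must then be transferred from $\R^n$ to a complete manifold. We give a short
proof that uses neither theorem, no probability and no localization principle.
In coordinates that follow a minimizer, the heat equation becomes elliptic on
average in time. One energy inequality then controls the high frequencies of the
kernel, and one explicit test function computes the low ones.
\end{abstract}

\section{Introduction}

Let $M$ be a complete sub-Riemannian manifold of dimension $n$, with distance
$d$, smooth volume $\mu$ and sub-Laplacian $\Delta$, and let $p_t$ be the kernel
of $e^{t\Delta}$. For $x\neq y$, three results describe $p_t(x,y)$ as $t\to0$.

\begin{itemize}
\item {\bf On the logarithmic scale.} L\'eandre \cite{Lmaj,Lmin} proved that
$4t\log p_t(x,y)\to-d^2(x,y)$.

\item {\bf Away from the cut locus.} If the minimizer from $x$ to $y$ is unique,
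and is neither abnormal nor conjugate, Ben Arous \cite{BA} proved that
\begin{equation}\label{e:BA}
p_t(x,y)=t^{-n/2}e^{-d^2(x,y)/4t}\big(c_0(x,y)+O(t)\big),\qquad c_0(x,y)>0.
\end{equation}

\item {\bf At the cut locus.} If all minimizers from $x$ to $y$ are strongly
normal, Barilari, Boscain and Neel \cite[Theorem 27]{BBN} expressed $p_t(x,y)$ as
a Laplace integral near their midpoints. The phase is the \emph{hinged energy}
\[
h(z)=\tfrac12\big(d^2(x,z)+d^2(z,y)\big).
\]
They deduced that $p_t(x,y)e^{d^2(x,y)/4t}$ lies between constant multiples of
$t^{-n/2}$ and $t^{-n+1/2}$. It is at least $Ct^{-n/2-1/4}$ if some minimizer is
conjugate, and it equals $t^{-n/2}(C+O(t))$ if none is.
\end{itemize}

This paper gives a simpler proof of the third result, which we state in full as
Theorem~\ref{t:main}.

The proof in \cite{BBN} follows Molchanov \cite{Mol}: it inserts the first two
results into the semigroup identity. Most of the work is therefore in those two
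results, both proved on $\R^n$ by the Malliavin calculus. Their transfer to
manifolds, which \cite{BBN} only indicates, is a further task. It was carried out
by Neel and Sacchelli \cite{NS}, who also obtained uniform versions of the bounds
above (see also Bailleul and Norris \cite{BN}). Inahama and Taniguchi \cite{IT}
treat nondegenerate manifolds of minimizers by the Malliavin calculus and rough
paths. The analytic method of Colin de Verdi\`ere, Hillairet and Tr\'elat
\cite{CHT} concerns a neighborhood of the diagonal.

We keep the semigroup identity and dispense with both probabilistic results.
Beyond the basic properties of $e^{t\Delta}$, our only analytic inputs are
H\"ormander's subelliptic estimate and finite propagation speed. They give a
Gaussian upper bound that is off by a power of $t$. This rough bound replaces
L\'eandre's theorem, and it also justifies all our cutoffs.

We then prove \eqref{e:BA} directly near the midpoints. After we remove an
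exponential factor and follow the geodesic, the heat equation becomes
\[
\partial_sq=t\Big(\sum_iY_i(s)^2+\text{lower order terms}\Big)q,\qquad 0<s\le1.
\]
At a given time $s$ the vector fields $Y_i(s)$ need not span the tangent space.
Strong normality says that they do span it as $s$ ranges over any interval. The
key observation (Lemma~\ref{l:high}) is that the equation makes $Y_i(r)q$ small at
time $r$, and that this derivative \emph{stays} small afterwards. So $q$ is smooth
at the scale $\sqrt t$, up to a fixed power of $t$, and Fourier inversion gives its
value.

\medskip
\emph{Remark.} Several ingredients are borrowed. Lemma~\ref{l:rough} is the
argument of Cheeger, Gromov and Taylor \cite{CGT}. The change of unknown is a Doob
transform, and the test function is a WKB ansatz. Fourier inversion is also the
starting point of \cite{BA}, and our matrix $G$ is a form of Bismut's
deterministic Malliavin matrix \cite{Bis}. The energy inequality
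\eqref{e:energy} is classical for degenerate parabolic equations \cite{OR}, and
accumulating partial dissipation over time is familiar from hypocoercivity
\cite{Vil}. The statements of Section~\ref{s:laplace} come from \cite{BBN,BBCN};
we prove them without the splitting lemma used there. What we believe to be new
is the combination in Section~\ref{s:mid}, and in particular the use of strong
normality in Lemma~\ref{l:high}.

\subsection{Structure of the paper}
Section~\ref{s:sr} lists the standard facts we use and proves the rough bound.
Section~\ref{s:mid} proves \eqref{e:BA} near the midpoints.
Section~\ref{s:laplace} estimates the Laplace integral, and
Section~\ref{s:main} states and proves the main theorem.

\section{Sub-Riemannian preliminaries}\label{s:sr}

The manifold $M$ is connected, and its structure is given by finitely many smooth
vector fields $X_i$ satisfying H\"ormander's condition. They need not be
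independent. Riemannian, constant rank and rank-varying structures can all be
presented in this way \cite[Chapter 3]{ABB}. We assume that $(M,d)$ is complete,
so closed balls are compact and minimizers exist. Minimizers are parametrized
with constant speed.

\subsection{Minimizers and the distance}

Let $\Phi^s$ be the flow on $T^*M$ of the Hamiltonian
$\frac12\sum\la\lam,X_i\ra^2$, and let $\exp_x$ be the projection to $M$ of
$\Phi^1|_{T_x^*M}$. An orbit $\lam(s)$ is a \emph{normal extremal}. It projects to
a geodesic with control $u_i=\la\lam,X_i\ra$. The geodesic $\exp_x(s\lam)$,
$0\le s\le S$, is \emph{conjugate} if $S\lam$ is a critical point of $\exp_x$.

A curve with control $u$ is \emph{abnormal} if it has a nonvanishing lift
$\eta(s)\in T^*M$ that annihilates every $X_i$ and is an orbit of the Hamiltonian
$\sum u_i(s)\la\eta,X_i\ra$. A minimizer is \emph{strongly normal} if none of its
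nontrivial segments is abnormal. It is then normal, by the maximum principle.

Let $\Sigma$ be the set of pairs of distinct points joined by a unique minimizer
that is neither abnormal nor conjugate, and put $E=d^2/2$. We use two standard
facts; see \cite[Chapters 8 and 11]{ABB} and \cite[Section 2]{BR}.

\begin{itemize}
\item[(G1)] The set $\Sigma$ is open and $E$ is smooth on it. For
$(x,z)\in\Sigma$, the minimizer from $x$ to $z$, parametrized on $[0,1]$, has an
extremal with $\lam(0)=-\partial_1E(x,z)$ and $\lam(1)=\partial_2E(x,z)$. Here
$\partial_j$ is the differential in the $j$th variable.
\item[(G2)] No proper segment of a strongly normal minimizer is conjugate.
\end{itemize}

In particular, $z\mapsto-\partial_1E(x,z)$ is a local inverse of $\exp_x$, so
covectors near $\lam(0)$ also generate unique minimizers. Moreover the horizontal
gradient of $d$ in either variable has length one on $\Sigma$.

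From now on $x\neq y$ are fixed, and \emph{every minimizer from $x$ to $y$ is
strongly normal}. We put $D=d(x,y)$ and write $\Gamma$ for the compact set
$\{z:d(x,z)=d(z,y)=D/2\}$ of midpoints.

\begin{lemma}\label{l:sigma}
The endpoints of a nontrivial proper segment of a minimizer $\g$ from $x$ to $y$
form a pair in $\Sigma$.
\end{lemma}

\begin{proof}
By (G2), only uniqueness needs proof. Replace the segment by any minimizer with
the same endpoints. The result is a minimizer from $x$ to $y$, hence normal, and it
agrees with $\g$ on an interval. The two extremals agree there too, since otherwise
their difference would be an abnormal lift. So they agree everywhere.
\end{proof}

\subsection{The sub-Laplacian and a rough bound}

Put $\nabla f=\sum(X_if)X_i$ and $\Delta=\dive_\mu\nabla=\sum X_i^2+(\dive_\mu X_i)X_i$.
This operator is essentially self-adjoint on $C_c^\infty(M)$, and $e^{t\Delta}$ has
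a smooth, symmetric, nonnegative kernel $p_t$ \cite{Str}. We use two more standard
facts.

\begin{itemize}
\item[(A1)] \emph{Subelliptic estimate} \cite{Hor}, iterated and combined with the
Sobolev embedding. For $K$ compact and $k\ge0$, there are $m$ and $C$ such that
$\|f\|_{C^k(K)}\le C\|(1-\Delta)^mf\|_{L^2}$ for all $f$ in the domain of $\Delta^m$.
\item[(A2)] \emph{Finite propagation speed} \cite{Mel,CM}. The function
$\cos(r\sqrt{-\Delta})f$ is supported within distance $|r|$ of the support of $f$.
\end{itemize}

\begin{lemma}\label{l:rough}
Fix a compact set $K$, an integer $k\ge0$ and $R_0>0$. There are $C$ and $\nu$
such that, for $0<t\le1$:
\begin{itemize}
\item[(i)] the derivatives of $p_t(x,\cdot)$ of order at most $k$ at $z\in K$ are
bounded by $Ct^{-\nu}e^{-d^2(x,z)/4t}$;
\item[(ii)] the $L^2$ norm of $p_t(x,\cdot)$ on $\{d(x,\cdot)\ge R\}$ is at most
$Ct^{-\nu}e^{-R^2/4t}$, for $0\le R\le R_0$.
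\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $x\in K\subset B_{R_0}(x)$. Take $m$ from (A1). Evaluation at
$x$ then has the form $f(x)=\la(1-\Delta)^mf,\psi\ra$ with $\psi\in L^2$. So for a
real, rapidly decreasing $F$, the kernel of $F(\sqrt{-\Delta})$ at $x$ is
$\kappa_F=(1-\Delta)^mF(\sqrt{-\Delta})\psi$. By (A1) again,
\[
\|\kappa_F\|_{L^2}+\|\kappa_F\|_{C^k(K)}\le C|F|,\qquad
|F|:=\sup_\tau(1+\tau^2)^{2m}|F(\tau)|.
\]
It suffices to find $F$ with $|F|\le Ct^{-\nu}e^{-R^2/4t}$ and
$\kappa_F=p_t(x,\cdot)$ on $\{d(x,\cdot)>R-t\}$. For $R<3t$, take
$F(\tau)=e^{-t\tau^2}$. For $R\ge3t$, take
\[
F(\tau)=\frac1{\sqrt{4\pi t}}\int_\R\theta\Big(\frac{|r|-R}{t}\Big)
e^{-r^2/4t}\cos(r\tau)\,dr,
\]
where $\theta$ is smooth, vanishes on $(-\infty,-2]$ and equals $1$ on
$[-1,\infty)$. Without $\theta$ this expression would be $e^{-t\tau^2}$. The
difference involves only $|r|\le R-t$, so (A2) gives the equality of kernels.
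Integrating by parts $4m$ times gives
$|F|\le Ct^{-\nu}e^{-(R-2t)^2/4t}\le Ce^{R_0}t^{-\nu}e^{-R^2/4t}$.
\end{proof}

\section{The heat kernel near a midpoint}\label{s:mid}

\begin{proposition}\label{p:mid}
Each $z_0\in\Gamma$ has a neighborhood on which, uniformly in $z$,
\[
p_t(x,z)=t^{-n/2}e^{-d^2(x,z)/4t}\big(c_0(x,z)+O(t)\big),
\]
with $c_0(x,\cdot)$ smooth and positive.
\end{proposition}

In this section all estimates refer to the limit $(t,z)\to(0,z_0)$. That is, each
one holds for $t$ small and $z$ in some neighborhood of $z_0$. We write
$O(t^\infty)$ for a quantity that is $O(t^j)$ for every $j$.

\subsection{Following the geodesic}

Let $\g:[0,2]\to M$ be the minimizer from $x$ to $y$ with $\g(1)=z_0$, and let
$T=3/2$. For $z$ near $z_0$, let $\g_z$ be the geodesic that minimizes from
$\g_z(0)=x$ to $\g_z(1)=z$, and put $\bar y=\g_z(T)$. By Lemma~\ref{l:sigma} and
(G1), $\g_z|_{[0,T]}$ is the unique minimizer from $x$ to $\bar y$, and the function
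\[
\phi(s,v)=\frac{d^2(v,\bar y)}{4(T-s)}-\frac{d^2(x,\bar y)}{4T}
\]
is smooth near $\{(s,\g(s)):0\le s\le1\}$. It depends smoothly on $z$, as do all
the coefficients built from it below. By (G1), it satisfies
$\partial_s\phi=|\nabla\phi|^2$, and $-2X_i\phi(s,\g_z(s))$ is the control of
$\g_z$. The triangle and Cauchy--Schwarz inequalities give
\begin{equation}\label{e:theta}
\Theta(s,v):=\frac{d^2(x,v)}{4s}+\phi(s,v)\ge0,
\qquad\text{with equality exactly when }v=\g_z(s).
\end{equation}

Choose coordinates $w$ centered at $x$ in which $\mu$ has density $1$ at the
origin. Let $\Psi_s$ be the flow of the time-dependent field $-2\nabla\phi$,
starting at time $0$. Then $\Psi_s(0)=\g_z(s)$, and $\Psi_s$ is defined for
$0\le s\le1$ on a small closed ball $W$ around the origin. Fix $\chi\ge0$, smooth,
supported in the interior of $W$ and equal to $1$ near $0$. Set
\[
A(s,w)=\exp\Big(-\int_0^s\Delta\phi(r,\Psi_rw)\,dr\Big),\qquad
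q(s,w)=\chi(w)A(s,w)\,e^{-\phi(s,\Psi_sw)/t}\,p_{st}(x,\Psi_sw).
\]
By \eqref{e:theta}, $\phi(1,z)=-d^2(x,z)/4$. Hence
\begin{equation}\label{e:q10}
q(1,0)=A(1,0)\,e^{d^2(x,z)/4t}\,p_t(x,z),
\end{equation}
and our task is to compute $q(1,0)$. Let $Y_i(s)=\Psi_s^*X_i$, and let $g(s,w)$ be
the nonnegative matrix defined by $g\xi\cdot\xi=\sum_i\la\xi,Y_i\ra^2$.

\begin{lemma}\label{l:q}
The following hold, with estimates uniform in $0<s\le1$.
\begin{itemize}
\item[(i)] For each $k$ there is $\nu$ with $\|q(s)\|_{C^k}=O((st)^{-\nu})$.
Outside any fixed neighborhood of $w=0$, $q(s)=O(t^\infty)$ in every $C^k$.
\item[(ii)] $\partial_sq=tL_sq+O(t^\infty)$ in every $C^k$, where
$L_s-\sum Y_i(s)^2$ is an operator of order at most one whose coefficients are
real, smooth on $[0,1]\times W$ and independent of $t$.
\item[(iii)] $q\ge0$, and $\int f(s,w)q(s,w)\,dw\to f(0,0)$ as $s\to0$, for smooth
$f$ and fixed $t$.
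\item[(iv)] For $z=z_0$ and $0\le a<b\le1$, the matrix $\int_a^bg(s,0)\,ds$ is
positive definite.
\end{itemize}
\end{lemma}

\begin{proof}
Write $q=\chi\tilde q$.

(i) By Lemma~\ref{l:rough}, each $w$-derivative of $\tilde q$ is bounded by
$C(st)^{-\nu}e^{-\Theta(s,\Psi_sw)/t}$. The function $s\Theta(s,\Psi_sw)$ is
continuous up to $s=0$, and it is positive for $w\ne0$ by \eqref{e:theta}. So
away from $w=0$ the bound is at most $C(st)^{-\nu}e^{-c/(st)}=O(t^\infty)$.

(ii) Since $\partial_s\phi=|\nabla\phi|^2$, the function
$U=e^{-\phi/t}p_{st}(x,\cdot)$ satisfies
\[
\partial_sU-2\nabla\phi\cdot\nabla U-(\Delta\phi)U=t\Delta U.
\]
Composing with $\Psi_s$ removes the second term, and multiplying by $A$ removes the
third. Thus $\partial_s\tilde q=tL_s\tilde q$ with $L_s=A\,(\Psi_s^*\Delta)\,A^{-1}$.
The cutoff error $t[\chi,L_s]\tilde q$ is supported away from $0$, so it is
$O(t^\infty)$ by the bound just proved.

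(iii) After the change of variables $v=\Psi_sw$, the integral is
$(e^{st\Delta}F_s)(x)$. Here $F_s$ is a smooth family of test functions with
$F_0(x)=f(0,0)$. The limit follows from (A1).

(iv) Suppose that $\xi\ne0$ annihilates $Y_i(s)$ at the origin for all $i$ and all
$s\in[a,b]$. Transporting $\xi$ by $\Psi_s$ gives a nonvanishing lift $\eta$ of
$\g|_{[a,b]}$ that annihilates every $X_i$. It is an orbit of the Hamiltonian
$\sum(-2X_i\phi)\la\eta,X_i\ra$. Because $\la\eta,X_i\ra=0$, the derivatives of
$X_i\phi$ drop out of Hamilton's equations, so $-2X_i\phi$ can be replaced by the
control of $\g$. Thus $\g|_{[a,b]}$ is abnormal, a contradiction.
\end{proof}

\subsection{High frequencies}

Write $\|\cdot\|$ and $\|\cdot\|_k$ for the norms of $L^2(\R^n)$ and $H^k(\R^n)$.
The next lemma says that each derivative of $q$ costs only a factor $t^{-1/2}$.

\begin{lemma}\label{l:high}
There is $\nu_0$ such that $\|q(1)\|_k^2=O(t^{-\nu_0-k})$ for every $k\geq0$.
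\end{lemma}

\begin{proof}
Fix $0<a\le1/2$; constants may depend on $a$ and $k$. Let $Z$ be a differential
operator in $w$ of order at most $k$, with smooth real coefficients independent of
$s$. Since $[Z,Y^2]=2Y[Z,Y]+[[Z,Y],Y]$, we have $[Z,L_s]=Z_0+\sum Y_i(s)Z_i$, where
$Z_0$ and the $Z_i$ have order at most $k$. Apply $Z$ to the equation for $q$,
multiply by $Zq$ and integrate by parts. For $a\le s\le1$ this gives
\[
\frac12\frac d{ds}\|Zq\|^2+t\sum_i\|Y_i(s)Zq\|^2
\le Ct\|q\|_k\Big(\|q\|_k+\sum_i\|Y_i(s)Zq\|\Big)+O(t^\infty).
\]
By Young's inequality,
\begin{equation}\label{e:energy}
\frac d{ds}\|Zq\|^2+t\sum_i\|Y_i(s)Zq\|^2\le Ct\|q\|_k^2+O(t^\infty).
\end{equation}

Put $S_k(a)=\sup_{a\le s\le1}\|q(s)\|_k^2$, and let $|\alpha|\le k$. We use
\eqref{e:energy} twice. First take $Z=\partial^\alpha$ and integrate over $[a,2a]$:
\[
\int_a^{2a}\sum_i\|Y_i(r)\partial^\alpha q(r)\|^2\,dr\le Ct^{-1}S_k(a)+O(t^\infty).
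\]
Next freeze $r\in[a,2a]$, take the operator $Z=Y_i(r)\partial^\alpha$ of order
$k+1$, and integrate from $r$ to $s\in[2a,1]$. Uniformly in $r$ and $s$,
\[
\|Y_i(r)\partial^\alpha q(s)\|^2\le\|Y_i(r)\partial^\alpha q(r)\|^2
+CtS_{k+1}(a)+O(t^\infty).
\]
Sum the last inequality over $i$ and integrate it over $r\in[a,2a]$. By
Lemma~\ref{l:q}(iv), the matrix $\int_a^{2a}g(r,w)\,dr$ is uniformly positive for
$(w,z)$ near $(0,z_0)$. For the remaining $w$, all derivatives of $q$ are
$O(t^\infty)$. So the left side controls the full gradient of
$\partial^\alpha q(s)$, and we obtain
\begin{equation}\label{e:gain}
S_{k+1}(2a)\le Ct^{-1}S_k(a)+CtS_{k+1}(a)+O(t^\infty).
\end{equation}

We conclude by induction on $k$. By Lemma~\ref{l:q}(i), there is $\nu_0\geq0$ with
$S_0(a)=O(t^{-\nu_0})$ for all $a\in(0,1]$. Assume that $S_k(a)=O(t^{-\nu_0-k})$
for all $a$. By Lemma~\ref{l:q}(i) again, there is $\nu$ with
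$S_{k+1}(a)=O(t^{-\nu})$ for all $a$. Then \eqref{e:gain} replaces $\nu$ by
$\max(\nu-1,\nu_0+k+1)$, still for all $a$. After finitely many steps,
$\nu=\nu_0+k+1$.
\end{proof}

\subsection{Low frequencies}

Put
\[
Q(\xi)=\int e^{i\xi\cdot w/\sqrt t}\,q(1,w)\,dw,\qquad G=\int_0^1g(s,0)\,ds,
\qquad\la\xi\ra=1+|\xi|.
\]
The matrix $G$ is positive definite for $z$ near $z_0$, by Lemma~\ref{l:q}(iv).

\begin{lemma}\label{l:low}
Uniformly in $\xi\in\R^n$,
\[
\operatorname{Re}Q(\xi)=e^{-G\xi\cdot\xi}\big(1+O(t\la\xi\ra^6)\big)
+O\big(t^{3/2}\la\xi\ra^{10}\big).
\]
\end{lemma}

\begin{proof}
Let $L_s^*$ be the formal adjoint of $L_s$ with respect to $dw$. For smooth $f$,
Lemma~\ref{l:q}(ii) gives
\begin{equation}\label{e:dual}
\frac d{ds}\int fq\,dw=\int(\partial_sf+tL_s^*f)\,q\,dw+O(t^\infty)\sup|f|.
\end{equation}
Take $f=1$. Since $q\ge0$, Gronwall's inequality and Lemma~\ref{l:q}(iii) show that
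$\|q(s)\|_{L^1}=O(1)$ uniformly in $s$.

Now take $f=e^{i\xi\cdot w/\sqrt t-\sigma}\beta$, where
$\sigma(s,w)=\int_s^1g(r,w)\xi\cdot\xi\,dr\ge0$. The second order part of $L_s^*$ is
$\sum g^{jl}\partial_j\partial_l$. So the term $-g\xi\cdot\xi$ that it produces
cancels against $-\partial_s\sigma$, and
\[
(\partial_s+tL_s^*)f=e^{i\xi\cdot w/\sqrt t-\sigma}
\big(\partial_s+i\sqrt t\,P_1+tP_2\big)\beta,
\]
with $P_1=e^\sigma[L_s^*,\xi\cdot w]e^{-\sigma}$ and $P_2=e^\sigma L_s^*e^{-\sigma}$.
The coefficients of $P_1$ and $P_2$ are real polynomials in $\xi$, of degrees at most
$3$ and $4$, and are smooth in $(s,w)$. Choose
\[
\beta=1+i\sqrt t\,\beta_1+t\beta_2,\qquad
\beta_1=\int_s^1P_11\,dr,\qquad\beta_2=\int_s^1(P_21-P_1\beta_1)\,dr.
\]
Then $\beta_1$ and $\beta_2$ are real polynomials in $\xi$ of degrees at most $3$ and
$6$. The terms of order $\sqrt t$ and $t$ cancel, leaving
$(\partial_s+tL_s^*)f=O(t^{3/2}\la\xi\ra^{10})$. Also
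$f(1,w)=e^{i\xi\cdot w/\sqrt t}$. Integrating \eqref{e:dual} over $(0,1]$ gives
$Q(\xi)=f(0,0)+O(t^{3/2}\la\xi\ra^{10})$. Taking real parts removes $\beta_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:mid}]
By Fourier inversion, $q(1,0)=(2\pi\sqrt t)^{-n}\int\operatorname{Re}Q(\xi)\,d\xi$.
Let $\delta=1/(2n+20)$. By Lemma~\ref{l:low}, the integral over
$|\xi|\le t^{-\delta}$ equals $\pi^{n/2}(\det G)^{-1/2}+O(t)$. By Plancherel's
theorem and Lemma~\ref{l:high}, $\int|\xi|^{2k}|Q|^2\,d\xi=O(t^{-\nu_0})$ for every
$k$. The Cauchy--Schwarz inequality then gives
\[
\int_{|\xi|>t^{-\delta}}|Q|\,d\xi=O\big(t^{\delta(k-n/2)-\nu_0/2}\big)=O(t)
\]
for $k$ large. By \eqref{e:q10}, the proposition holds with
\[
c_0(x,z)=\frac1{(4\pi)^{n/2}A(1,0)\sqrt{\det G}}.\qedhere
\]
\end{proof}

\begin{remark}
Since $c_0(x,z)$ is the limit of $t^{n/2}e^{d^2(x,z)/4t}p_t(x,z)$, it does not depend
on our choices, and it is the coefficient in \eqref{e:BA}. As a check, on the real
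line $Y(s)=\frac T{T-s}\partial_w$, $G=3$ and $A(1,0)=3^{-1/2}$, so that
$c_0=(4\pi)^{-1/2}$.
\end{remark}

\section{The hinged energy and its Laplace integral}\label{s:laplace}

The triangle inequality $d(z,y)\ge|D-d(x,z)|$ gives
\begin{equation}\label{e:hinge}
h(z)\ge\frac{D^2}4+\Big(d(x,z)-\frac D2\Big)^2,
\end{equation}
and shows that $h=D^2/4$ exactly on $\Gamma$. By Lemma~\ref{l:sigma} and (G1), $h$ is
smooth near $\Gamma$, and each point of $\Gamma$ is the midpoint of exactly one
minimizer.

\begin{lemma}\label{l:hess}
The minimizer through $z_0\in\Gamma$ is conjugate if and only if $\Hess h(z_0)$ is
degenerate.
\end{lemma}

\begin{proof}
Let $\lam(s)$, $0\le s\le2$, be its extremal. By (G1), $\Phi^1$ maps a neighborhood
of $\lam(0)$ in $T_x^*M$ onto the graph of $\partial_2E(x,\cdot)$ near $z_0$.
Likewise, $\Phi^{-1}$ maps a neighborhood of $\lam(2)$ in $T_y^*M$ onto the graph of
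$-\partial_1E(\cdot,y)$. These two one-forms differ by the differential of $h$. So
$\Hess h(z_0)$ is degenerate if and only if the graphs share a nonzero tangent vector
at $\lam(1)$. Equivalently, the differential of $\Phi^2$ maps a nonzero vertical
vector at $\lam(0)$ to a vertical vector. This says that $2\lam(0)$ is a critical
point of $\exp_x$.
\end{proof}

For a sufficiently small neighborhood $\GE$ of $\Gamma$, put
\[
I(t)=\int_{\GE}e^{-(h(z)-D^2/4)/t}\,\mu(dz).
\]

\begin{lemma}\label{l:I}
Let $r\ge0$ be the dimension of the kernel of $\Hess h$ at some $z_0\in\Gamma$. Then
there are $c,C>0$ such that $c\,t^{n/2-r/4}\le I(t)\le C\sqrt t$ for small $t$.
\end{lemma}

\begin{proof}
Cover $\Gamma$ by finitely many bounded charts whose first coordinate is
$d(x,\cdot)-D/2$. The upper bound then follows from \eqref{e:hinge}.

For the lower bound, take coordinates $(u,v)\in\R^{n-r}\times\R^r$ centered at $z_0$
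in which the kernel is $\{u=0\}$. The quadratic Taylor terms of $h$ involve only $u$.
There are no cubic terms in $v$ alone, because $h(0,\cdot)$ has a minimum at $0$. Hence
\[
h-D^2/4\le C\big(|u|^2+|u||v|^2+|v|^4\big).
\]
This is $O(t)$ on the box $|u|\le t^{1/2}$, $|v|\le t^{1/4}$, whose volume is of order
$t^{n/2-r/4}$.
\end{proof}

\section{Asymptotics at the cut locus}\label{s:main}

\begin{theorem}[{\cite[Theorem 27]{BBN}}]\label{t:main}
Let $M$ be a complete $n$-dimensional sub-Riemannian manifold, possibly Riemannian or
rank-varying, with a smooth volume $\mu$. Let $x\ne y$, and suppose that all minimizers
from $x$ to $y$ are strongly normal. For every sufficiently small neighborhood $\GE$
of their midpoints,
\begin{equation}\label{e:main}
p_t(x,y)=\int_{\GE}\Big(\frac2t\Big)^ne^{-h(z)/t}
\big(c_0(x,z)c_0(z,y)+O(t)\big)\,\mu(dz),
\end{equation}
with $O(t)$ uniform on $\GE$. Moreover, there are positive constants $C_i$ and $t_0$
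such that the following hold for $0<t<t_0$.
\begin{itemize}
\item[(i)] In all cases,
$C_1t^{-n/2}e^{-d^2(x,y)/4t}\le p_t(x,y)\le C_2t^{-n+1/2}e^{-d^2(x,y)/4t}$.
\item[(ii)] If at least one minimizer is conjugate, then
$p_t(x,y)\ge C_3t^{-n/2-1/4}e^{-d^2(x,y)/4t}$.
\item[(iii)] If no minimizer is conjugate, then
$p_t(x,y)=(C_4+O(t))\,t^{-n/2}e^{-d^2(x,y)/4t}$.
\end{itemize}
\end{theorem}

\begin{proof}
The hypotheses are symmetric in $x$ and $y$, so Lemma~\ref{l:rough} and
Proposition~\ref{p:mid} apply from both points; we write $c_0(z,y)=c_0(y,z)$. Since
$\Gamma$ is compact, both expansions are uniform on every small enough $\GE$. Split
\[
p_t(x,y)=\int_Mp_{t/2}(x,z)\,p_{t/2}(y,z)\,\mu(dz)
\]
into three parts.

The part over $\GE$ has the form \eqref{e:main}, by Proposition~\ref{p:mid}. On
$B_D(x)\setminus\GE$ we have $h\ge D^2/4+\varepsilon$ for some $\varepsilon>0$, by
compactness. By Lemma~\ref{l:rough}(i), this part is at most
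$Ct^{-\nu}e^{-(D^2/4+\varepsilon)/t}$. Outside $B_D(x)$ we use the Cauchy--Schwarz
inequality and Lemma~\ref{l:rough}(ii), with $R=D$ for $x$ and $R=0$ for $y$. This part
is at most $Ct^{-\nu}e^{-D^2/2t}$.

Since $I(t)\ge ct^{n/2}$, the last two parts are $O(t)\,t^{-n}e^{-D^2/4t}I(t)$. They
can therefore be absorbed in the $O(t)$ term, which proves \eqref{e:main}.

As $c_0$ is continuous and positive, \eqref{e:main} shows that $p_t(x,y)$ lies between
two positive multiples of $t^{-n}e^{-D^2/4t}I(t)$. Lemma~\ref{l:I} now gives (i). It
also gives (ii), because in that case Lemma~\ref{l:hess} allows us to take $r\ge1$.

In case (iii), every point of $\Gamma$ is a nondegenerate minimum of $h$, by
Lemma~\ref{l:hess}. So the compact set $\Gamma$ is finite. Laplace's method gives
$I(t)=O(t^{n/2})$, which handles the $O(t)$ term in \eqref{e:main}. Applied to the
smooth amplitude $c_0(x,\cdot)c_0(\cdot,y)$, it gives (iii) with
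\[
C_4=(8\pi)^{n/2}\sum_{z\in\Gamma}\frac{c_0(x,z)\,c_0(z,y)}{\sqrt{\det\Hess h(z)}}>0.
\]
Each Hessian is computed in coordinates in which $\mu$ has density $1$ at $z$.
\end{proof}

\end{document}
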